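\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\lat}{\mathcal L}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\te}{\tilde e}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title{The Hall plateau and the phase diagram\\ of the ZHK Chern-Simons equations}
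\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Chern-Simons equations of Zhang, Hansson and Kivelson exhibit the fractional quantum Hall effect. In a slowly varying impurity potential of arbitrary strength with a percolating level, the Hall conductance is exactly quantized, and the longitudinal one vanishes, for all filling factors in an open interval. The current is carried by static solutions, up to a field strength which is uniform in the size of the sample. It is also the time averaged current of all solutions starting near a ground state. For the clean system and all couplings $g>-1$, we find the zero temperature phase diagram. We show that the Laughlin filling is incompressible, that no other positive filling is, and that $g=1$ separates type I from type II behaviour.
\end{abstract}

\section{Introduction}

Zhang, Hansson and Kivelson (ZHK, \cite{ZHK,Zhang}) described a planar electron gas near a Laughlin filling $\nu_0=1/(2k+1)$ as a condensate of composite bosons coupled to a Chern-Simons field. Their model is meant to explain the fractional quantum Hall effect: the Hall conductance stays equal to $\nu_0e^2/h$, with no dissipation, while the filling factor ranges over an \emph{interval}. In this paper we prove that the model has this property.

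In the dimensionless variables of \cite{RS}, with an impurity potential $W$ and an applied electric field $E$ included, the ZHK equations are
\begin{subequations}\label{ZHK}
\begin{align}
i\p_t\Psi&=(-\Delta_A-A_0+W-\chi+g|\Psi|^2)\Psi,\label{ZHK1}\\
J&=(\p_tA+\n A_0+E)^\perp,\label{ZHK2}\\
\curl A&=b-\tfrac12|\Psi|^2.\label{ZHK3}
\end{align}
\end{subequations}
Here $\n_A=\n+iA$, $\Delta_A=\n_A\cdot\n_A$, $J=\im(\bar\Psi\n_A\Psi)$ and $X^\perp=(X_2,-X_1)$.\footnote{The sign of $\p_tA$ is the one for which \eqref{ZHK3} is preserved in time. For $W=0$ and $E=0$, the static equations are those of \cite{RS}.} The constants $b>0$, $\chi$ and $g$ are the external magnetic field, the chemical potential and the coupling. \emph{We assume throughout that $g>-1$.}

A \emph{state} is a pair $u=(\Psi,A)$ satisfying \eqref{ZHK3}, with $\Psi\in L^4_{\rm loc}$ and $A,\n_A\Psi\in L^2_{\rm loc}$. We identify gauge equivalent states. A state is \emph{$\lat$-equivariant}, for a lattice $\lat$, if it consists of a section and a connection of a Hermitian line bundle over $\R^2/\lat$. Let $|\lat|$ be the area of this torus and $\avg{\cdot}$ the average over it. The \emph{degree} and the \emph{filling} (in units of $\nu_0$) of such a state are
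\begin{equation}\label{filling}
n(u)=\frac1{2\pi}\int_{\R^2/\lat}\curl A\in\Z,\qquad
\nu(u)=\frac{\avg{|\Psi|^2}}{2b}=1-\frac{2\pi n(u)}{b|\lat|},
\end{equation}
and its energy is
\begin{equation}\label{H}
H(u)=\int_{\R^2/\lat}|\n_A\Psi|^2+\frac g2|\Psi|^4+(W-\chi)|\Psi|^2 .
\end{equation}
A \emph{ground state of degree $n$} minimizes $H$ among the states of that degree. This notion does not depend on $\chi$. A \emph{ground state} minimizes $H$ among the states of all degrees. We write $\T_L=\R^2/L\Z^2$.

The \emph{Laughlin state} is $u_*=(\sqrt{2b},0)$. It has filling $1$. A state on $\R^2$ is \emph{localized} if it equals $u_*$ outside a disc. Its degree $\frac1{2\pi}\int\curl A$ is again an integer. The energy of $n$ vortices (quasi-holes for $n>0$, quasi-particles for $n<0$) is
\begin{equation}\label{En}
\cE_n=\inf\Big\{\int_{\R^2}|\n_A\Psi|^2+\frac g2(|\Psi|^2-2b)^2:\ u\text{ localized, of degree }n\Big\}.
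\end{equation}

We begin with the clean system.

\begin{theorem}[Phase diagram]\label{thm:phase}
Let $W=0$. The ground state energy per unit area on $\T_L$ converges, as $L\to\infty$, to a concave function $\Omega(\chi)$. The fillings of the ground states converge to $f(\chi):=-\Omega'(\chi+0)/2b$ at every continuity point of $f$. Let
\begin{equation}\label{edges}
\chi_0=\min(g,1)\,b,\qquad \chi_\pm=2gb\pm\inf_{n\ge1}\frac{\cE_{\mp n}}{4\pi n}.
\end{equation}
Then $\chi_0\le\chi_-<\chi_+<\infty$, and the following holds.

(a) $f=0$ on $(-\infty,\chi_0)$, $0<f<1$ on $(\chi_0,\chi_-)$, $f=1$ on $(\chi_-,\chi_+)$, and $f>1$ on $(\chi_+,\infty)$. For $\chi\in(\chi_-,\chi_+)$ and every lattice, $u_*$ is the only ground state.

(b) $\chi_+\ge(2g+1)b$. If $g\le1$, then $\chi_0=\chi_-=gb$, so that $f$ jumps from $0$ to $1$. If $g>1$, then $\chi_0<gb\le\chi_-\le(2g-1)b$, and $f$ is continuous at $\chi_0$.

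(c) $f$ is strictly increasing on $(\chi_0,\chi_-)$ and on $(\chi_+,\infty)$. Thus $1$ is the only positive incompressible filling.
\end{theorem}

On the way we obtain vortex lattices at all fillings.

\begin{theorem}[Vortex lattices]\label{thm:lattice}
Let $W=0$ and $E=0$. For every lattice $\lat$ and every integer $n$ with $2\pi n<b|\lat|$ there is a ground state of degree $n$. It gives a smooth static solution of \eqref{ZHK} with $\Psi\not\equiv0$. In particular, for every lattice shape, solutions of degree $\pm1$ per cell exist at every filling in $(0,1)\cup(1,\infty)$.
\end{theorem}

We turn to the Hall effect. In our units the quantized Hall law is $\avg J=E^\perp$. The clean system does not obey it. If $W=0$ and $E$ is constant, then the time average of $\avg J$ equals $\nu E^\perp$ for every smooth global solution of filling $\nu$ (see Appendix \ref{sec:dyn}). On the other hand, \eqref{ZHK2} gives $\avg J=E^\perp$ for a static solution. So for $\nu\ne1$ and $E\neq0$ there are no static solutions: the vortices slide. A plateau can appear only if the impurities stop all of them, whatever their number.

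Fix $M>0$ and a probability measure $P$ on $[-M,M]$ which has no atoms and contains $0$ in the interior of its support. An \emph{$\eps$-sample} is a torus $\T_L$ with a Lipschitz potential $W$ such that
\begin{equation}\label{sample}
L\ge\frac1\eps,\quad |W|\le M,\quad|\n W|\le\eps,\quad
\sup_s\Big|\frac{|\{W\le s\}|}{L^2}-P((-\infty,s])\Big|\le\eps .
\end{equation}
With $f$ and $\chi_\pm$ from Theorem \ref{thm:phase}, we put
\begin{equation}\label{IP}
f_P(\chi)=\int f(\chi-s)\,dP(s),\qquad I_P=\big(f_P(\chi_-),f_P(\chi_+)\big).
\end{equation}
The following is our main result.

\begin{theorem}[Hall plateau]\label{thm:plateau}
The interval $I_P$ is not empty, and it contains $1$ if $M\le\chi_+-\chi_-$. For every compact $K\subset I_P$ there are $\delta,\eps,C>0$ such that the following holds for every $\eps$-sample and every degree $n$ whose filling lies in $K$.

(a) Every ground state of degree $n$ satisfies $|\Psi|^2>b$ on $\{|W|\le\delta\}$.

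\smallskip\noindent Assume in addition that the connected components of $\{x\in\R^2:|W(x)|>\delta\}$ have diameters at most $D$.

(b) For every constant field with $|E|\le\eps/(1+D)$, \eqref{ZHK} has a static $H^2$-solution of degree $n$ on $\T_L$. Its mean current is
\[\avg J=E^\perp,\]
and its energy per unit area exceeds the minimum in degree $n$ by at most $C(1+D)|E|$.

(c) There is $\eta>0$, depending on the sample, with the following property. Let $|E|\le\eta$, and consider any finite energy solution of \eqref{ZHK} whose initial state has degree $n$ and energy within $\eta$ of the minimum in that degree. Then
\[\sup_{t\ge0}\Big|\int_0^t\avg J\,dt'-tE^\perp\Big|<\infty .\]
\end{theorem}

Finite energy solutions are defined in Appendix \ref{sec:dyn}. They exist globally for every initial state.

\paragraph{Related results.}
Rajaratnam and Sigal \cite{RS} constructed vortex lattices for \eqref{ZHK} near the normal state $\Psi=0$, that is, at small filling. They showed that for $g>1$ the hexagonal shape is asymptotically the best one, and suggested a type I/type II dichotomy at $g=1$. (For the physics of this dichotomy see \cite{PK}, and for the Abrikosov problem without a lattice assumption see \cite{DS}.) Self-dual vortices were studied in \cite{EHI}. For $b=g=0$, the thermodynamic limit and a local density approximation were obtained in \cite{CLR}, and the threshold $g=-1$ is studied in \cite{ALN}. Minimization on a cell, as in Theorem \ref{thm:lattice}, was used for the Ginzburg-Landau equations in \cite{Odeh,Dut}.

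Incompressibility and vortex pinning were predicted in \cite{ZHK,Zhang}. The picture of an incompressible sea percolating between compressible lakes is also standard in physics (\cite{Tr,CSG}). Rigorous plateaux are known for non-interacting electrons (\cite{BES}). For interacting ones, quantization is known under a gap assumption (\cite{HM,BBDF}) and for Laughlin states on thin cylinders (\cite{BSSW}). A gap which is stable under weak disorder was obtained recently on the sphere, at exactly the Laughlin flux for $\nu_0=1/3$ (\cite{OAI}). We know of no earlier proof of a plateau for the ZHK equations.

Several of our tools are borrowed. They are Bogomolny's inequality \cite{Bog}; the gauge invariant Jacobian and the clearing-out principle of Ginzburg-Landau theory \cite{BBH,SS}; local energy comparison as in \cite{ACO}; the replacement of a constraint by a penalty \cite{EF}; and the topological stability of persistent currents \cite{RuS}, combined with the compactness argument of \cite{CL}. The main new steps are a cut-off which respects \eqref{ZHK3} exactly, a deformation which changes every filling except $0$ and $1$, and an exchange argument which removes all vortices from the sea at fixed degree.

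\paragraph{Remarks.}
1) Here is an example for Theorem \ref{thm:plateau}. Let $\phi(y)=\sin\pi y_1\sin\pi y_2$ on $[0,1]^2$, and $\phi=0$ elsewhere. For $L\in\ell\mathbb N$, let $W(x)=\sum_k\xi_k\phi(x/\ell-k)$, where the $\xi_k$, $k\in\Z^2/(L/\ell)\Z^2$, are independent and uniform on $[-M,M]$. Let $P$ be the law of $\xi_0\phi(Y)$, with $Y$ uniform on $[0,1]^2$. For a fixed large $\ell$, this is an $\eps$-sample with probability tending to one as $L\to\infty$, and $D\le2\ell$. So neither the range of fillings nor the range of fields in (b) shrinks in the thermodynamic limit.

2) Theorem \ref{thm:plateau} uses no information about the arrangement of the vortices in the lakes, and no uniqueness or non-degeneracy of the ground states.

3) In \cite{RS} the size of the cell is tied to $\chi$ by the normalization $\avg{A_0}=0$. We leave $\avg{A_0}$ free.

4) Our results concern the mean field equations, not the many-body problem. We do not determine whether the compressible ground states are hexagonal, and we do not claim that $\eta$ in (c) is uniform in $L$.

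\medskip
Sections \ref{sec:prelim}--\ref{sec:thermo} contain the local theory, including the proof of Theorem \ref{thm:lattice}. Theorem \ref{thm:phase} is proven in Section \ref{sec:phase}, and Theorem \ref{thm:plateau} in Sections \ref{sec:sea} and \ref{sec:hall}.

\section{Rescaling, local energy, gauge fixing}\label{sec:prelim}

The change of variables $(\Psi,A)\mapsto(\ell\Psi(\ell x),\ell A(\ell x))$ multiplies $b$, $\chi$ and $W$ by $\ell^2$ and preserves $g$, $n$ and $\nu$. So we assume from now on that $b=\frac12$. We write $\rho=|\Psi|^2$ and
\begin{equation}
\sigma=|\n_A\Psi|^2+(1-\rho)^2,\qquad m_u(U)=\int_U\sigma .
\end{equation}
A state equals $u_*$ on an open set if and only if $\sigma=0$ there. Up to a term which does not depend on the state, the integrand in \eqref{H} is
\begin{equation}\label{elam}
e_\lam=|\n_A\Psi|^2+\frac g2(1-\rho)^2-\lam(1-\rho),\qquad\lam=g-\chi+W.
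\end{equation}

The last term in \eqref{elam} is linear in the deviation from $u_*$. We replace it by a quadratic one. Let $q=2\im(\overline{\n_{A,1}\Psi}\,\n_{A,2}\Psi)$. Then $|q|\le|\n_A\Psi|^2$ and $\curl J=q+\rho\curl A$. (In a local Coulomb gauge $\Psi\in H^1$ and $A\in W^{1,4}$, so this follows from the smooth case by approximation.) By \eqref{ZHK3},
\begin{equation}\label{mu}
\mu:=(1-\rho)^2-2q=1-\rho-2\curl J,\qquad|\mu|\le2\sigma .
\end{equation}
For a constant $\lam$ we define
\[\te_\lam=|\n_A\Psi|^2+\frac g2(1-\rho)^2-\lam\mu=e_\lam+2\lam\curl J.\]
For equivariant states, integrated over a cell, and for localized states, we have
\begin{equation}\label{total}
\int\te_\lam=\int e_\lam,\qquad\int\mu=\int(1-\rho)=4\pi n .
\end{equation}
Moreover, $|\te_\lam|\le C\sigma$ for bounded $\lam$, and we have Bogomolny's inequality in the form
\begin{equation}\label{Bog}
\te_\lam\ge(1-2|\lam|)|\n_A\Psi|^2+\Big(\frac g2-\lam\Big)(1-\rho)^2 .
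\end{equation}
Since $g>-1$, we can fix $\lam_0$ with $-1<2\lam_0<\min(g,1)$. Then, for some $c_0>0$,
\begin{equation}\label{coer0}
\te_{\lam_0}\ge c_0\sigma .
\end{equation}

Localized states of degree $\pm1$ exist. Take $\Psi=\varphi(r)e^{\mp i\theta}$, with $\varphi(0)=0$, $\varphi=1$ for large $r$ and $\int(1-\varphi^2)=\pm4\pi$, and take the radial solution $A$ of \eqref{ZHK3}. Placing localized states side by side, we see that $\cE_{n+n'}\le\cE_n+\cE_{n'}$. By \eqref{total} and \eqref{coer0}, $\cE_n\ge4\pi\lam_0n$. Hence
\begin{equation}\label{Lip}
\cE_0=0,\qquad|\cE_n-\cE_{n'}|\le C|n-n'|.
\end{equation}

Finally, we fix the gauge. Let $A^n$ be a connection of constant curvature on the bundle of degree $n$, and let $\nu$ be the corresponding filling. Every equivariant state of degree $n$ can be written with
\begin{equation}\label{gauge}
A=A^n+h+\alpha,\qquad h\in\R^2,\quad\divv\alpha=0,\quad\avg\alpha=0,\quad\curl\alpha=\tfrac12(\avg\rho-\rho),
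\end{equation}
where $\alpha$ is periodic. Thus such states are parametrized by
\[X_n=\{(\Psi,h)\in H^1\times\R^2:\avg\rho=\nu\},\]
which is not empty if $\nu\ge0$. The gauge transformations
\begin{equation}\label{large}
(\Psi,h)\mapsto(e^{-ik\cdot x}\Psi,h+k),\qquad k\in\lat^*,
\end{equation}
where $\lat^*$ is the reciprocal lattice, bring $h$ into a bounded set. A bound on $\int\sigma$ then bounds $\Psi$ in $L^4$, hence $\alpha$ in $H^1$, and hence $\Psi$ in $H^1$. So \emph{sets on which $\int\sigma$ is bounded are weakly precompact in $X_n$ modulo \eqref{large}}. Along a weakly convergent sequence, $\Psi$ converges in every $L^p$, $p<\infty$, $\alpha$ converges uniformly, and $\n_A\Psi$ converges weakly in $L^2$.

\section{Cutting a state along a circle}\label{sec:cut}

Because of \eqref{ZHK3}, a state cannot be localized by multiplying it by a cut-off function. The following lemma is the substitute. It needs no smallness assumption, and the circle may pass through vortices.

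\begin{lemma}\label{lem:cut}
There are absolute constants $R\ge2$ and $C$ with the following property. Let $u$ be a state, let $B_r$ be concentric discs in its domain, and let $m(r)=m_u(B_r)$. For almost every $r\ge2R$ there are

(a) a state $u^{\rm in}$, equal to $u$ outside $B_r$ and to $u_*$ on $B_{r-R}$, with $m_{u^{\rm in}}(B_r)\le Cm'(r)$;

(b) a state $u^{\rm out}$ on $\R^2$, equal to $u$ on $B_r$ and to $u_*$ outside $B_{r+R}$, with $m_{u^{\rm out}}(\R^2\setminus B_r)\le Cm'(r)$.

\noindent On a torus, the degree of $u^{\rm in}$ may differ from that of $u$.
\end{lemma}

\begin{proof}
Choose a gauge in which $A$ is continuous and $\Psi\in H^1$ near the disc. For almost every $r$, the trace $\Psi_0$ of $\Psi$ on $\p B_r$ lies in $H^1$, and $m'(r)=\int_{\p B_r}\sigma$. Let $s$ be the arclength on $\p B_r$ and let $r\pm t$, $0\le t\le R$, be the distance from the centre. The sign is $-$ in (a) and $+$ in (b). The metric on this collar is $dt^2+p(t)^2ds^2$, with $p=1\pm t/r\in[\frac12,\frac32]$.

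On the collar we take $A=a\,ds$, where $a(\cdot,0)$ is the tangential component of the given connection. Then \eqref{ZHK3} reads
\begin{equation}\label{collar}
\p_ta=\pm\tfrac12p\,(1-|\Psi|^2).
\end{equation}
So we may extend $\Psi_0$ as we like and define $a$ by \eqref{collar}. Since neither $\Psi$ nor the tangential component of $A$ jumps, the extension joins $u$ to form a state. On the collar, $\sigma$ is comparable to $|\p_t\Psi|^2+|(\p_s+ia)\Psi|^2+(1-|\Psi|^2)^2$. We have to arrive at $(\Psi,a)=(1,0)$, in some gauge, at the cost $Cm'(r)$.

\emph{Step 1: $0\le t\le1$.} Let $\varphi=|\Psi_0|$ and $\Psi=\Psi_0\min(1,2/(t\varphi))$. Where $\varphi\le2$, $\Psi$ does not depend on $t$. Where $\varphi>2$,
\[\int_0^1|\Psi|^2dt\le4\varphi,\qquad\int_0^1|\p_t\Psi|^2+(1-|\Psi|^2)^2\,dt\le C\varphi^3 .\]
In both cases \eqref{collar} gives $|a(s,t)-a(s,0)|\le C|1-\varphi|$. The radial projection onto a disc is a contraction which commutes with phases. Therefore
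\[|(\p_s+ia)\Psi|\le|(\p_s+ia(\cdot,0))\Psi_0|+C|1-\varphi|\,|\Psi| .\]
Since $(1-\varphi)^2(1+\varphi)\le(1-\varphi^2)^2$, this step costs at most $Cm'(r)$. At $t=1$ we have $|\Psi|\le2$ and
\begin{equation}\label{trace1}
\int|(\p_s+ia)\Psi|^2+(1-|\Psi|^2)^2\,ds\le Cm'(r).
\end{equation}

\emph{Step 2: $1\le t\le2$.} Divide the circle $t=1$ into arcs $I_k=[s_k,s_{k+1}]$ with $1\le s_{k+1}-s_k\le2$. Let $m_k$ be the contribution of $I_k$ to \eqref{trace1}. Let $\phi_k=\Psi/|\Psi|$ at $s_k$, or any unit vector if $\Psi$ vanishes there. In a gauge with $a=0$ on $I_k$, both the oscillation of $\Psi$ on $I_k$ and $\sup_{I_k}|1-|\Psi||$ are at most $C\sqrt{m_k}$. So in this gauge $\phi_{k+1}=e^{i\gamma_k}\phi_k$, with
\[|\gamma_k|\le\min(\pi,C\sqrt{m_k}).\]
Let $\zeta_k\in C_c^\infty(I_k)$ have integral one and uniformly bounded $C^1$-norms, and let $\gamma=\sum\gamma_k\zeta_k$. Then there is a unit section $\phi$ over the whole circle with $\phi(s_k)=\phi_k$ and $(\p_s+ia)\phi=i\gamma\phi$.

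We pass to the $t$-independent gauge in which $\phi=1$. There $a(\cdot,1)=\gamma$ and $\Psi(\cdot,1)=1+\xi$, with
\[\|\xi\|_{H^1(I_k)}^2+\|\gamma\|_{H^1(I_k)}^2\le Cm_k .\]
Put $\Psi=1+(2-t)\xi$, so that $|\Psi|\le2$. This costs at most $Cm'(r)$. By \eqref{collar}, $a_2:=a(\cdot,2)$ satisfies $\|a_2\|_{H^1}^2\le Cm'(r)$ and $|a_2|\le C_0$, where $C_0$ does not depend on $R$.

\emph{Step 3: $2\le t\le R$.} Choose $R$ and $\zeta\in C_c^\infty(2,R)$ with $\int\zeta=1$ and $0\le\zeta\le1/(8C_0)$. Put
\[\Psi=\big(1\pm2a_2(s)\zeta(t)/p(t)\big)^{1/2}.\]
The expression in parentheses lies in $[\frac12,\frac32]$, so the cost is at most $C\|a_2\|^2_{H^1}$. By \eqref{collar}, $\p_ta=-a_2\zeta$. Hence $(\Psi,a)=(1,0)$ at $t=R$, and we continue by $u_*$.
\end{proof}

\section{The modified functional}\label{sec:modif}

Formally, the field $E$ contributes $-2\int A\cdot E^\perp$ to the energy. This term is not invariant under \eqref{large} and is not bounded below. We replace it by a gauge invariant term which has the same variation away from the vortices. Fix a smooth function $F$ on $[0,\infty)$ with $F(0)=0$ and $F=1$ on $[\frac12,\infty)$, and let $G(\rho)=F(\rho)/\rho$. Let $\lam(x)$ be a bounded periodic function and $E(x)$ a bounded periodic curl free vector field. For $\Lambda\ge0$ and $n_0\in\Z$ we define
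\begin{equation}\label{F}
\cF(u)=\int e_{\lam(x)}-2G(\rho)J\cdot E^\perp,\qquad\cF_\Lambda(u)=\cF(u)+\Lambda|n(u)-n_0| .
\end{equation}
In this section and the next, $|\lam|$, $|E|$, $\Lambda$ and $|n_0|/|\lat|$ are bounded by some $M_0$. Unless stated otherwise, the constants depend only on $g$ and $M_0$.

Note that $|1-\rho|+|G(\rho)J|\le C\sqrt\sigma$. Let two states $u,u'$ agree outside a disc $B$ of radius $r$, on which $|\lam-\lam_*|+|E|\le\kappa$ for a constant $\lam_*$. Then \eqref{total} gives
\begin{align}
\cF(u')-\cF(u)&=\int_B\big(\te_{\lam_*}(u')-\te_{\lam_*}(u)\big)+O\big(\kappa r\sqrt{m_u(B)+m_{u'}(B)}\big),\label{dF}\\
4\pi\big(n(u')-n(u)\big)&=\int_B\big(\mu(u')-\mu(u)\big)=\int_B(\rho-\rho').\label{dn}
\end{align}

\begin{proposition}\label{prop:min}
(a) $\cF$ has a minimizer in every degree with $\nu\ge0$, and $\cF_\Lambda$ has a minimizer among the states of all degrees.

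(b) Let $u$ minimize $\cF$ in its degree, with $\Psi\not\equiv0$. Then $\Psi\in H^2$ and, for some periodic $A_0$,
\begin{equation}\label{EL}
\begin{split}
(-\Delta_A-A_0+\lam-g+g\rho)\Psi&=-2iF'(\rho)\,E^\perp\cdot\n_A\Psi,\\
J&=(\n A_0+F(\rho)E)^\perp .
\end{split}
\end{equation}
For fixed data and degree, the minimizers with $h$ in a bounded set are bounded in $H^2$.

(c) There is $\eta_0>0$ such that, for $u$ as in (b), $m_u(B(x,2R))\le\eta_0$ implies $\rho(x)>\frac12$.
\end{proposition}

\begin{proof}
(a) With $m=\int\sigma$, \eqref{total} and \eqref{coer0} give
\begin{equation}\label{global}
\cF(u)\ge c_0m-C\sqrt{|\lat|\,m}.
\end{equation}
So $m$, and with it the degree, is bounded along minimizing sequences. We use the compactness statement of Section \ref{sec:prelim}. The term $\int|\n_A\Psi|^2$ is weakly lower semicontinuous, and the other terms are weakly continuous.

(b) The derivative of the constraint \eqref{ZHK3} is $(\xi,a)\mapsto\curl a+\re(\bar\Psi\xi)$. It maps $H^1\times H^1$ onto $L^2$, because $\Psi\not\equiv0$. Hence there is a Lagrange multiplier $2A_0\in L^2$. Using $\divv E^\perp=0$ and $\n\rho+2iJ=2\bar\Psi\n_A\Psi$, we find that the variation of $\int G(\rho)J\cdot E^\perp$ in the direction $(\xi,a)$ is
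\[\int2F'(\rho)\im(\bar\xi\,E^\perp\cdot\n_A\Psi)+F(\rho)\,a\cdot E^\perp .\]
This gives \eqref{EL}. The $H^2$-statements follow from the argument for (c) below, carried out on the whole torus with $\zeta=1$. There one uses that $\int\rho>0$ is fixed.

(c) Take the Coulomb gauge on $B=B(x,2R)$, with $A$ tangent to $\p B$. For $\eta_0\le1$ we obtain in turn bounds on $\|A\|_{H^1}$, $\|\Psi\|_{H^1}$ and $\|A\|_{L^\infty}$. Then $J$ is bounded in $L^{3/2}$. By the second equation in \eqref{EL}, $A_0-\bar A_0$ is bounded in $L^6$, where $\bar A_0$ is the mean of $A_0$ over $B$. Test the first equation with $\zeta\Psi$, for a fixed non-zero $\zeta\ge0$ in $C_c^\infty(B)$. This gives $|\bar A_0|\int\zeta\rho\le C$. For small $\eta_0$, $\int\zeta\rho$ is bounded below, so $|\bar A_0|\le C$.

Now the first equation bounds $\Delta\Psi$ in $L^2(B)$. Hence $\Psi$ is bounded in $H^2(B(x,1))$, and $\rho$ is bounded in $C^{1/2}(B(x,1))$. Since $\int_B(1-\rho)^2\le\eta_0$, we get $|1-\rho(x)|\le C\eta_0^{1/6}$.
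\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
By \eqref{filling}, $\nu>0$. Apply Proposition \ref{prop:min}(a, b) with $E=0$ and $\lam=g-\chi$. Then \eqref{EL} is the static form of \eqref{ZHK}, and smoothness follows by elliptic regularity.
\end{proof}

We will use the following elementary fact twice. If $m\ge0$ is absolutely continuous and $m\le C_1(m'+\kappa^2r^2+\eta)$ almost everywhere on $[2R,r_0]$, then
\begin{equation}\label{ODE}
m(2R)\le C\big(e^{-r_0/C_1}m(r_0)+\kappa^2+\eta\big),
\end{equation}
with $C$ depending only on $C_1$. To see this, integrate $(e^{-r/C_1}m)'\ge-e^{-r/C_1}(\kappa^2r^2+\eta)$.

\begin{lemma}\label{lem:apriori}
Let $L\ge16R$. Every minimizer of $\cF_\Lambda$ on $\T_L$ satisfies
\begin{equation}\label{local}
m_u(B(x,1))\le C\quad\text{for all }x .
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $u_*$ and \eqref{global} give $m_u(\T_L)\le CL^2$. Let $m(r)=m_u(B(x,r))$, $2R\le r<L/2$. We compare $u$ with $u^{\rm in}$, using \eqref{dF} with $\lam_*=\lam_0$ and the last expression in \eqref{dn}. By \eqref{coer0},
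\[c_0m\le Cm'+Cr\sqrt{m+m'} .\]
Hence $m\le C(m'+r^2)$. Now apply \eqref{ODE} with $r_0=L/2$.
\end{proof}

\section{Thermodynamic limit}\label{sec:thermo}

For a constant $\lam$, let $\omega_L(\lam)$ be the minimum of $\avg{e_\lam}$ over all states on $\T_L$. It is concave in $\lam$, and $\omega_L\le0$.

\begin{proposition}\label{prop:thermo}
The limit $\omega=\lim\omega_L$ exists, and $|\omega_L-\omega|\le C/L$ for $L\ge16R$. Let $\lam_*$ be a constant and $B=B(x,r)$, with $r\ge4R$.

(a) Every state satisfying \eqref{local} obeys $\int_Be_{\lam_*}\ge\omega(\lam_*)|B|-Cr$. Moreover, $\avg{e_{\lam_*}}\ge\omega(\lam_*)$ for every equivariant state and every lattice.

(b) Let $u$ minimize $\cF$ over all states on $\T_L$, with $L\ge4r$, and let $|\lam-\lam_*|+|E|\le\kappa$ on $B(x,2r)$. Then $\int_Be_{\lam_*}\le\omega(\lam_*)|B|+C(r+\kappa r^2)$.
\end{proposition}

\begin{proof}
Let $\cG_r$ be the infimum of $\int e_{\lam_*}$ over the states $v$ on $\R^2$ which equal $u_*$ outside $B$. As in \eqref{global}, $\int e_{\lam_*}(v)\ge c_0m_v(B)-Cr\sqrt{m_v(B)}$. So $\cG_r$ is finite, and almost minimizers satisfy $m_v(B)\le Cr^2$.

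Assume \eqref{local}. Then an annulus of bounded width at radius about $r$ has $m_u\le Cr$. So every unit interval of radii near $r$ contains a radius, admissible in Lemma \ref{lem:cut}, with $m'\le Cr$. Also $\int_B\curl J=O(r)$. Indeed, $|J|+|\curl J|\le C(1+\sigma)$, so we may replace the indicator of $B$ by a cut-off of unit width and integrate by parts. Thus $\int_Be_{\lam_*}=\int_B\te_{\lam_*}+O(r)$.

Taking $u^{\rm out}$ at such a radius in $[r-R-1,r-R]$, we obtain
\begin{equation}\label{low}
\cG_r\le\int_Be_{\lam_*}+Cr .
\end{equation}
Let $u$ be as in (b). It satisfies \eqref{local}, by Lemma \ref{lem:apriori} with $\Lambda=0$. Take $u^{\rm in}$ at such a radius in $[r+R,r+R+1]$, and replace it on $B$ by an almost minimizer for $\cG_r$. By \eqref{dF} and minimality,
\begin{equation}\label{up}
\int_Be_{\lam_*}\le\cG_r+C(r+\kappa r^2).
\end{equation}

Now let $\lam\equiv\lam_*$ and $E=0$, and average \eqref{low} and \eqref{up} over $x$. This gives $|\pi r^2\omega_L-\cG_r|\le Cr$ whenever $L\ge4r$. With $r=L/4$ we get $|\omega_L-\omega_{L'}|\le C/L$ for $L'\ge L$. So $\omega$ exists, and $|\pi r^2\omega-\cG_r|\le Cr$. Now \eqref{low} and \eqref{up} give the two estimates on $B$. Any equivariant state satisfies \eqref{local} with some constant, so the last claim in (a) follows by letting $r\to\infty$.
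\end{proof}

By \eqref{elam}, the function $\Omega$ of Theorem \ref{thm:phase} exists, and
\begin{equation}\label{Omega}
\Omega(\chi)=\omega(g-\chi)+\tfrac g2-\chi,\qquad f(\chi)=1+\omega'(g-\chi-0).
\end{equation}

\begin{corollary}\label{cor:density}
In the situation of Proposition \ref{prop:thermo}(b), let $\chi_*=g-\lam_*$ and $0<\tau\le1$. Then
\[f(\chi_*-\tau)-\frac C\tau\Big(\frac1r+\kappa\Big)\le\frac1{|B|}\int_B\rho\le f(\chi_*+\tau)+\frac C\tau\Big(\frac1r+\kappa\Big).\]
\end{corollary}

\begin{proof}
We have $e_{\lam_*\pm\tau}=e_{\lam_*}\mp\tau(1-\rho)$. Combine Proposition \ref{prop:thermo}(a) at $\lam_*\pm\tau$ with Proposition \ref{prop:thermo}(b) at $\lam_*$, and bound the difference quotients of $\omega$ by concavity.
\end{proof}

\begin{lemma}\label{lem:coer}
The set $\{\omega=0\}$ is the interval $[g-\chi_+,g-\chi_-]$. It contains $[-\frac12,\frac12\min(g,1)]$. For $\lam$ in a compact subset of its interior there is $c>0$ such that
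\begin{equation}\label{coer}
\int\te_\lam\ge c\int\sigma
\end{equation}
for all localized and all equivariant states. For such $\lam$, for states satisfying \eqref{local}, and for $r\ge4R$,
\begin{equation}\label{coerB}
\int_{B(x,r)}e_\lam\ge c\,m_u(B(x,r))-Cr .
\end{equation}
\end{lemma}

\begin{proof}
If $\int e_\lam\ge0$ for all localized states, then $\cG_r=0$ for all $r$, and so $\omega(\lam)=0$. Otherwise we repeat a localized state of negative energy periodically and get $\omega(\lam)<0$. Hence $\omega(\lam)=0$ if and only if $\cE_n\ge4\pi\lam n$ for all $n\in\Z$. By \eqref{edges}, this is the first claim. The second follows from \eqref{Bog}.

Write $\lam=\theta\lam_0+(1-\theta)\lam_1$, where $\lam_1$ is an endpoint of the interval and $\theta\in(0,1]$ is bounded away from zero. Since $\int\te_{\lam_1}\ge0$, \eqref{coer0} gives \eqref{coer}. Applying \eqref{coer} to the state $u^{\rm out}$ used in \eqref{low}, we obtain \eqref{coerB}.
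\end{proof}

\section{Phase diagram. Proof of Theorem \ref{thm:phase}}\label{sec:phase}

The convergence of the fillings follows by averaging Corollary \ref{cor:density}, with $\kappa=0$ and $r=L/4$, over $x$. By Lemma \ref{lem:coer} and \eqref{Lip},
\[\chi_-\le g-\tfrac12\min(g,1)<g+\tfrac12\le\chi_+<\infty .\]
Since $\omega$ is concave and negative off $[g-\chi_+,g-\chi_-]$, \eqref{Omega} shows that $f<1$ below $\chi_-$, $f=1$ on $(\chi_-,\chi_+)$, and $f>1$ above $\chi_+$. The uniqueness in (a) follows from \eqref{coer}.

\paragraph{The normal phase.}
The normal state $\Psi=0$ is equivariant for a lattice with $|\lat|=4\pi$. So $\Omega\le0$, by Proposition \ref{prop:thermo}(a). Hence $\omega(g-\chi)<0$ for $\chi<g/2$, which gives $\chi_-\ge g/2$. Let $t=\min(g,1)$. Since $|t|\le1$ and $\int q=-\int\rho\curl A$, we have $\int|\n_A\Psi|^2\ge\frac t2\int\rho(1-\rho)$. Therefore
\begin{equation}\label{normal}
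H(u)\ge\int\frac{g-t}2\rho^2+(\chi_0-\chi)\rho .
\end{equation}
Thus $\Omega=0$ for $\chi\le\chi_0$. This completes the proof of (a) and (b) for $g\le1$.

Let $g>1$. Then \eqref{normal} gives $\Omega\ge-(\chi-\chi_0)^2/(2(g-1))$, so $f$ is continuous at $\chi_0=\frac12$. Take a square lattice with $|\lat|=4\pi/(1-s^2)$ and $n=1$, so that $\nu=s^2$. Let $\psi_0$ be the lowest eigenfunction of $-\Delta_{A^1}$, with $\avg{|\psi_0|^2}=1$. Its eigenvalue is $\frac12(1-s^2)$. The state $(s\psi_0,0)\in X_1$ has $\alpha=O(s^2)$, and its energy per unit area is $(\frac12-\chi)s^2+O(s^4)$. Hence $\Omega<0$ for $\chi>\chi_0$, and by concavity $f>0$ there. This proves (a) and (b).

\paragraph{Absence of other incompressible fillings.}
Suppose that $f$ is equal to a constant $\nu_*\notin\{0,1\}$ on $[\chi-\tau,\chi+\tau]$, with $0<\tau\le1$. Let $\lam=g-\chi$, and let $u$ be a ground state on $\T_L$, with filling $\nu_L$. The constants below may depend on $\tau$ and $\nu_*$.

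We first show that the density of $u$ is very uniform. By Corollary \ref{cor:density}, the mean of $\rho-\nu_*$ over any disc of radius $r\in[4R,L/4]$ is $O(1/r)$. In particular, $\nu_L=\nu_*+O(1/L)$. Taking means over discs of radius $r$ multiplies the Fourier coefficient $\hat\rho_k=\avg{e^{-ik\cdot x}\rho}$ by a factor which exceeds $\frac12$ if $|k|\le1/r$. Hence
\[\sum_{0<|k|\le1/r}|\hat\rho_k|^2\le Cr^{-2}.\]
We sum over dyadic shells and use $\avg{\rho^2}\le C$ for the large $k$. For the field $\alpha$ in \eqref{gauge} this gives $\avg{|\alpha|^2+|\n\alpha|^2}\le C\log L$. By \eqref{local} and the Sobolev inequality on unit discs,
\begin{equation}\label{alpha}
\avg{\rho|\alpha|^2}\le C\log L .
\end{equation}

Next we deform $u$. For small $|t|$, let $\ell^2=1+t\nu_L$ and $a^2=(1+t)/\ell^2$, and put
\[\Psi_t(x)=a\Psi(x/\ell),\qquad A_t(x)=\ell^{-1}(A+t\alpha)(x/\ell).\]
Then $2\curl A_t=\ell^{-2}(1-\rho+t(\nu_L-\rho))=1-a^2\rho$, with $\rho$ evaluated at $x/\ell$. So $u_t=(\Psi_t,A_t)$ is a state on $\T_{\ell L}$. Its filling is
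\begin{equation}\label{nut}
\nu(u_t)=\nu_L+t\,\frac{\nu_L(1-\nu_L)}{1+t\nu_L},
\end{equation}
and the mean of $e_\lam(u_t)$ is
\[\Phi(t)=\frac{a^2}{\ell^2}\avg{|\n_A\Psi+it\alpha\Psi|^2}+\frac g2\avg{(1-a^2\rho)^2}-\lam(1-a^2\nu_L).\]
By \eqref{alpha}, $|\Phi''|\le C\log L$ for $|t|\le t_0$, with $t_0$ independent of $L$. Also $\Phi(0)\le\omega(\lam)+C/L$.

On the other hand, $\omega(\lam\pm\tau)=\omega(\lam)\pm\tau(\nu_*-1)$. So Proposition \ref{prop:thermo}(a), applied to $u_t$ at $\lam\pm\tau$, gives
\[\Phi(t)\ge\omega(\lam)+\tau|\nu(u_t)-\nu_*| .\]
Since $\nu_*(1-\nu_*)\ne0$, \eqref{nut} now yields, for some $c>0$, large $L$ and $0<t\le t_0$,
\[ct-\frac CL\le\Phi(t)+\Phi(-t)-2\Phi(0)\le Ct^2\log L .\]
This fails for $t=L^{-1/2}$ and $L$ large. As $f$ is nondecreasing, (c) follows. \hfill$\Box$

\section{Absence of vortices in the sea}\label{sec:sea}

We first check the statements about $I_P$. Since $P$ has no atoms, $f_P$ is continuous. The difference $f(\chi_+-s)-f(\chi_--s)$ is nonnegative, and it is positive for small $s\ne0$. So $I_P$ is not empty. If $M\le\chi_+-\chi_-$, then $f(\chi_--s)\le1\le f(\chi_+-s)$ for $|s|<M$. The first inequality is strict for $s>0$, and the second for $s<0$. Hence $1\in I_P$.

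\begin{proposition}\label{prop:sea}
Let $K\subset I_P$ be compact. There are $\delta,\eps>0$ with the following property. Take an $\eps$-sample, a curl free periodic field with $|E(x)|\le\eps$, and a degree $n_0$ whose filling $\nu$ lies in $K$. Let $\lam=g-\chi+W$. Then every minimizer of $\cF$ in degree $n_0$ satisfies \eqref{local}, and $\rho>\frac12$ on the sea $S=\{|W|\le5\delta\}$.
\end{proposition}

\begin{proof}
In a fixed degree, changing $\chi$ only adds a constant to $\cF$. So we may choose $\chi$ such that $f_P(\chi)=\nu$. These values of $\chi$ lie in a compact set $K'\subset(\chi_-,\chi_+)$. Choose $\delta>0$ with
\[K'+[-9\delta,9\delta]\subset(\chi_-,\chi_+),\qquad[-9\delta,9\delta]\subset\operatorname{supp}P .\]
Then Lemma \ref{lem:coer} applies, with a uniform constant, to the values $\lam(x)$ at all points where $|W(x)|\le9\delta$. For small $\eps$, each of the two \emph{shores} $S_\pm=\{7\delta\le\pm W\le8\delta\}$ has area at least $cL^2$. Fix
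\begin{equation}\label{Lambda}
\Lambda=2+|\cE_1|+|\cE_{-1}|+4\pi\big(M+\max_{K'}|g-\chi|\big),
\end{equation}
and let $u$ be any minimizer of $\cF_\Lambda$. It satisfies \eqref{local}, by Lemma \ref{lem:apriori}. Below, $o(1)$ denotes quantities tending to zero with $\eps$, uniformly in $L$, $W$, $E$, $n_0$ and $u$.

\medskip
\emph{Step 1: the shores contain large, almost empty discs.} We claim that for any $r_1,\eta_1>0$, if $\eps$ is small, there are points $y_\pm$ with
\begin{equation}\label{empty}
6\delta\le\pm W(y_\pm)\le9\delta,\qquad m_u(B(y_\pm,r_1))\le\eta_1 .
\end{equation}
Let $u_0$ minimize $\cF$ over all degrees. Apply Proposition \ref{prop:thermo}(b) and Corollary \ref{cor:density} to $u_0$, with $\lam_*=\lam(x)$, $r=\eps^{-1/2}$, $\kappa=3\eps^{1/2}$ and $\tau=\eps^{1/4}$, and average over $x$. Since $f$ is monotone, \eqref{sample} allows us to replace the distribution of $W$ by $P$. We obtain
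\[\cF(u_0)\le L^2\big(\avg{\omega(\lam)}+o(1)\big),\qquad f_P(\chi-\tau)-o(1)\le\nu(u_0)\le f_P(\chi+\tau)+o(1).\]
As $f_P$ is continuous, $n(u_0)-n_0=o(1)L^2$. Therefore
\begin{equation}\label{almost}
\cF(u)\le\cF_\Lambda(u_0)\le L^2\big(\avg{\omega(\lam)}+o(1)\big).
\end{equation}

Now fix a large radius $r$, independent of $\eps$. Since $\omega(\lam(x))=0$ on $S_\pm$, Proposition \ref{prop:thermo}(a) and \eqref{coerB} give
\[\int_{B(x,r)}e_{\lam(x)}(u)\ge\pi r^2\omega(\lam(x))+c\,\mathbf 1_{S_\pm}(x)\,m_u(B(x,r))-Cr .\]
The average of the left side over $x$ is $\pi r^2(L^{-2}\cF(u)+o(1))$. So, by \eqref{almost}, for small $\eps$ each shore contains a point $x$ with $m_u(B(x,r))\le Cr$. The disc $B(x,r)$ contains at least $c(r/r_1)^2$ disjoint discs of radius $r_1$, and one of them has $m_u\le Cr_1^2/r$. Taking $r$ large, and then $\eps\le\delta/r$ small, we obtain \eqref{empty}.

\medskip
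\emph{Step 2: inserting vortices on a shore.} We claim that for any $N\ge1$ and $\eta>0$ there is $r_1$ such that the following holds for small $\eps$. For each integer $|d|\le N$ and each sign, $u$ can be modified inside $B(y_\pm,r_1)$ so that its degree changes by $d$ and $\cF$ increases by at most
\begin{equation}\label{insert}
\cE_d-4\pi\lam(y_\pm)d+\eta .
\end{equation}
Indeed, choose localized states $v_d$, $|d|\le N$, which attain \eqref{En} up to $\eta/2$. Choose $r_1\ge4R$ so that they all equal $u_*$ outside $B(0,r_1-R-1)$. Apply Step 1, and pass to $u^{\rm in}$ at a radius in $[r_1-1,r_1]$ at which $m'\le\eta_1$. By \eqref{mu} and \eqref{dn}, this changes the degree by $O(\eta_1)$. So for small $\eta_1$ it does not change the degree at all. Now insert $v_d$, centred at $y_\pm$. Then \eqref{insert} follows from \eqref{dF} with $\lam_*=\lam(y_\pm)$, once $\eta_1$ and $\eps$ are small.

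\medskip
\emph{Step 3: $n(u)=n_0$.} Otherwise we use Step 2, with $\eta=1$ and $d=\pm1$, to reduce $|n(u)-n_0|$ by one. By \eqref{Lambda} this lowers $\cF_\Lambda$, which is impossible. It follows that the minimizers of $\cF_\Lambda$ are exactly the minimizers of $\cF$ in degree $n_0$. So it suffices to prove the proposition for $u$.

\medskip
\emph{Step 4: moving vortices from the sea to a shore.} Let $x\in S$, $\lam_*=\lam(x)$, $B_r=B(x,r)$ and $m(r)=m_u(B_r)$. Let $r_0\ge2R$ and $\eta>0$, and put $\kappa=\eps(1+r_0)$. We claim that for small $\eps$
\begin{equation}\label{key}
m(r)\le C_1\big(m'(r)+\kappa^2r^2+\eta\big)\quad\text{for almost every }r\in[2R,r_0],
\end{equation}
where $C_1$ does not depend on $r_0$ or $\eta$.

We may assume that $m'(r)\le m(r)$. Form $u^{\rm in}$ and $u^{\rm out}$ at the radius $r$, and put
\[d=n_0-n(u^{\rm in}),\qquad Q=\int_{B_r}\te_{\lam_*}(u),\qquad Z=m'+\kappa r\sqrt m+\eta .\]
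Both $4\pi d$ and $4\pi n(u^{\rm out})$ equal $\int_{B_r}\mu+O(m')$. In particular, by \eqref{local}, $|d|\le N:=Cr_0^2$. Using $u^{\rm out}$ as a trial state in \eqref{En}, together with \eqref{Lip}, we find
\begin{equation}\label{Qlow}
Q\ge\cE_d-4\pi\lam_*d-Cm' .
\end{equation}

Take the points $y_\pm$ given by Step 2 for these $N$ and $\eta$. Let $y=y_+$ if $d\ge0$, and $y=y_-$ otherwise. Then
\begin{equation}\label{gain}
(\lam(y)-\lam_*)d\ge\delta|d| .
\end{equation}
The distance from $x$ to $y$ is at least $\delta/\eps$, so $B_r$ and $B(y,r_1)$ are disjoint. Replace $u$ by $u^{\rm in}$ on $B_r$, and insert $d$ vortices at $y$. The new state has degree $n_0$. Hence minimality, \eqref{dF} and \eqref{insert} give
\begin{equation}\label{Qup}
Q\le\cE_d-4\pi\lam(y)d+CZ .
\end{equation}
By \eqref{Qlow}--\eqref{Qup}, $|d|\le CZ$. Returning to \eqref{Qup} and using \eqref{Lip}, we get $Q\le CZ$. Finally, \eqref{coer} applied to $u^{\rm out}$ gives
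\[cm\le Q+Cm'\le CZ .\]
This implies \eqref{key}.

By \eqref{key}, \eqref{ODE} and \eqref{local}, $m(2R)\le C(r_0^2e^{-r_0/C_1}+\kappa^2+\eta)$. We choose $r_0$ large, then $\eta$ small, and then $\eps$ small, so that $m(2R)\le\eta_0$. Proposition \ref{prop:min}(c) now gives $\rho(x)>\frac12$.
\end{proof}

Proposition \ref{prop:sea} with $E=0$ implies Theorem \ref{thm:plateau}(a).

\section{The Hall current. Proof of Theorem \ref{thm:plateau}(b, c)}\label{sec:hall}

We take $\delta$ from Proposition \ref{prop:sea}, applied with $M+1$ in place of $M$.

We first construct a map which collapses the lakes. In each component $U$ of $\{x\in\R^2:|W|>\delta\}$ choose a point $x_U$, compatibly with the translations by $L\Z^2$. Let $\beta:\R\to[0,1]$ be smooth, with $\beta(s)=0$ for $|s|\le\delta$ and $\beta(s)=1$ for $|s|\ge2\delta$. Put
\[\Pi(x)=x+\beta(W(x))(x_U-x)\ \text{ for }x\in U,\qquad\Pi(x)=x\ \text{ if }|W(x)|\le\delta .\]
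Then $\Pi(x)-x$ is periodic and Lipschitz, and
\begin{equation}\label{Pi}
|\Pi(x)-x|\le D,\qquad|\n\Pi|\le C(1+D),\qquad\n\Pi=0\ \text{ on }\{|W|>2\delta\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:plateau}(b)]
Let $E$ be constant, with $|E|\le\eps/(1+D)$. Define
\[W'=W+E\cdot(x-\Pi(x)),\qquad E'=\n(E\cdot\Pi),\]
so that $\n W'+E'=\n W+E$. By \eqref{Pi}, $|W'-W|\le\eps$ and $|\n W'|+|E'|\le C\eps$. The distribution function of $P$ is uniformly continuous. So, for small $\eps$, Proposition \ref{prop:sea} applies to $(W',E')$. Moreover, $E'$ is supported in $\{|W'|\le3\delta\}$.

Let $u$ be a minimizer in degree $n$ of the functional $\cF$ built from $W'$ and $E'$. Then $\rho>\frac12$ on the support of $E'$. Hence $F(\rho)E'=E'$ and $F'(\rho)E'=0$, and \eqref{EL} becomes
\[(-\Delta_A-A_0'+W'-\chi+g\rho)\Psi=0,\qquad J=(\n A_0'+E')^\perp .\]
With the periodic function $A_0=A_0'-(W'-W)$, these are the static equations \eqref{ZHK} for $W$ and $E$. Since $\Psi\in H^2$, the equations give $A,A_0\in H^2_{\rm loc}$. Averaging \eqref{ZHK2} gives $\avg J=E^\perp$.

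Finally, up to an additive constant, $\cF$ differs from $H$ by at most $C(1+D)|E|\int\sqrt\sigma$. Both $u$ and the ground states of degree $n$ satisfy \eqref{local}. This gives the energy estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plateau}(c)]
In this proof the sample and $n$ are fixed, and the constants may depend on them. By Appendix \ref{sec:dyn}, a finite energy solution is a weakly continuous curve $(\Psi(t),h(t))$ in $X_n$ which satisfies
\begin{equation}\label{evol}
\dot h^\perp=\avg J-E^\perp,\qquad H(t)\le H(0)+2L^2\big(h(t)-h(0)\big)\cdot E^\perp .
\end{equation}
So we have to show that $h(t)$ is bounded. We do this with a topological invariant. Define $\Theta:X_n\to\R^2$ by
\[\Theta_j=\avg{(\n\Pi_j)^\perp\cdot(h+\alpha-G(\rho)J)},\qquad j=1,2.\]
This map is weakly continuous. Since $\avg{\n\Pi}$ is the identity matrix, the transformation \eqref{large} changes $\Theta$ by $-k^\perp$. For the same reason, with $H_*=\min_{X_n}H$, there is $C_2$ such that
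\begin{equation}\label{Th}
|\Theta+h^\perp|\le C_2\quad\text{on }\{H\le H_*+1\}.
\end{equation}

Let $\Sigma$ be the set of values of $\Theta$ on the minimizers of $H$ in $X_n$. We show that $\Sigma$ is discrete. Take two minimizers with $\|\Psi-\Psi'\|_\infty<\frac12$. By Proposition \ref{prop:sea}, $\rho,\rho'>\frac12$ on the open set $\{|W|<5\delta\}$. There $\vartheta=\arg(\Psi'/\Psi)$ is a single valued $H^1$-function, and
\[G(\rho')J'-G(\rho)J=A'-A+\n\vartheta .\]
The field $(\n\Pi_j)^\perp$ is divergence free and compactly supported in this set. Hence
\[\Theta_j'-\Theta_j=-\avg{(\n\Pi_j)^\perp\cdot\n\vartheta}=0 .\]
By Proposition \ref{prop:min}(b), the minimizers with $h$ in a bounded set are precompact in the uniform norm. So $\Sigma$ is a finite union of cosets of $(2\pi/L)\Z^2$. Choose $\theta\in(0,1)$ such that distinct points of $\Sigma$ are more than $3\theta$ apart.

By weak compactness modulo \eqref{large} and the lower semicontinuity of $H$, there is $\eta_2\in(0,1)$ such that
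\begin{equation}\label{near}
H\le H_*+\eta_2\quad\Longrightarrow\quad\operatorname{dist}(\Theta,\Sigma)\le\theta .
\end{equation}
Let $C_3=2C_2+3$ and $\eta=\eta_2/(1+2L^2C_3)$. Suppose that there is a first time $t_1$ at which $|h(t_1)-h(0)|=C_3$. By \eqref{evol}, $H(t)\le H_*+\eta_2$ on $[0,t_1]$. By \eqref{near} and continuity, $\Theta(t)$ stays within $\theta$ of a single point of $\Sigma$ on this interval. Then \eqref{Th} gives
\[|h(t_1)-h(0)|\le2C_2+2\theta<C_3,\]
a contradiction.
\end{proof}

\appendix
\section{The time-dependent equations}\label{sec:dyn}

\paragraph{Finite energy solutions.}
Let $E$ be constant. On $\T_L$ we use the gauge \eqref{gauge}, with $\avg{A_0}=0$. The curl of \eqref{ZHK2} is $-\Delta A_0=\curl J$, which determines $A_0$. The divergence of \eqref{ZHK2} is the continuity equation $\p_t\rho=-2\divv J$, which follows from \eqref{ZHK1}. The mean of \eqref{ZHK2} is $\dot h^\perp=\avg J-E^\perp$. Hence \eqref{ZHK} is the Hamiltonian system
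\begin{equation}\label{ham}
i\p_t\Psi=\frac{\delta H_E}{\delta\bar\Psi},\qquad\dot h^\perp=\frac1{2L^2}\n_hH_E,\qquad H_E(\Psi,h)=H-2L^2h\cdot E^\perp .
\end{equation}
A \emph{finite energy solution} is a weakly continuous curve $[0,\infty)\to X_n$ which solves \eqref{ham} in the sense of distributions and satisfies $H_E(t)\le H_E(0)$.

Such solutions exist for all initial data in $X_n$, by the Galerkin method. Restrict $H_E$ to those $\Psi$ which lie in the span of the first $k$ eigenfunctions of $-\Delta_{A^n}$. Project the initial datum and normalize it to lie in $X_n$. The resulting flow conserves $\avg\rho$ and $H_E$. By \eqref{global} with $E=0$, we have $\int\sigma\le C(1+|h|)$, and therefore $|\dot h|\le C(1+|h|)^{1/2}$. So, on bounded time intervals and uniformly in $k$, $h$ is Lipschitz, $\Psi$ is bounded in $H^1$, and $\p_t\Psi$ is bounded in $H^{-1}$. A subsequence of $\Psi$ converges in $C_{\rm loc}([0,\infty);L^p)$ for every $p<\infty$, and weakly in $H^1$ at every time. This suffices to pass to the limit in \eqref{ham}, since each term is at most linear in the derivatives of $\Psi$. The energy inequality follows from lower semicontinuity.

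\paragraph{The clean system.}
Let $W=0$ and consider a smooth solution. Integrating by parts and using $[\n_{A,1},\n_{A,2}]=i\curl A$, we obtain from \eqref{ZHK1}
\[\frac d{dt}\avg J=\avg{\rho(\p_tA+\n A_0)-2(\curl A)J^\perp}.\]
By \eqref{ZHK2}, $\p_tA+\n A_0=-J^\perp-E$. So \eqref{ZHK3} gives
\[\frac d{dt}\avg J=-2b\big(\avg J^\perp+\nu E\big).\]
Thus $\avg J$ rotates uniformly about $\nu E^\perp$. This is Kohn's theorem \cite{Kohn} for the ZHK equations.

\end{document}
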